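# Brown's theorem for Dehn functions: sharper bounds, a counterexample, and the general case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Llosa Isenrich and Weis bounded the Dehn function of a group acting cocompactly on a simply connected complex $X$, assuming that triangle stabilizers have finite index in edge stabilizers. We prove a sharper bound under the same hypothesis. For locally finite $X$ with at least quadratic Dehn function, it halves their exponent. We show that without the hypothesis no bound of this kind exists: $X$ can be CAT(−1), with vertex and edge stabilizers that are right-angled Artin groups and retracts, while the group has unsolvable word problem. With one further invariant we obtain a bound for all actions, together with a converse. We also prove a bound for higher filling functions in every dimension.

## 1. Introduction

All actions are simplicial, cocompact and without inversion. Call an action of $G$ on a simply connected simplicial complex $X$ a *Brown action* if vertex stabilizers are finitely presented and edge stabilizers are finitely generated. Then $G$ is finitely presented [Br1]. Zaremsky asked for a version of this theorem for Dehn functions (Problem 1.17 of his problem list; see [LW]).

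We write $u\preccurlyeq u'$ if $u(n)\le Cu'(Cn+C)+Cn+C$ for some $C$.

### Previous results

The best known bound is due to Llosa Isenrich and Weis [LW, Theorems B and C]. It assumes

**(FI)** $[G_e:G_\sigma]<\infty$ whenever $e$ is an edge of a triangle $\sigma$,

and states that

$$\delta_G(n)\preccurlyeq \delta_X(n)\cdot\max_v\delta_{G_v}\big(\overline{\operatorname{edist}}(\delta_X(n))\big).\tag{1}$$

Here $\overline{\operatorname{edist}}$ is the superadditive closure of the largest distortion of an edge stabilizer in $G$. A variant of the same shape for group extensions is in [LW, §5.1]. Finite edge groups were treated earlier by Brick and Corson [BC]. The case where (FI) fails is left open in [LW].

For the homological filling functions $\mathrm{FV}^{k+1}_G$ with $k\ge2$, [LW, Theorem D] gives an explicit bound when $X$ is a tree; see also [BBD, Proposition 6.1]. Sauer and Weis [SW] prove a polynomiality criterion for general complexes. They assume that stabilizers are polynomially distorted and have polynomial filling functions. They also assume an exactness condition on the chains of $X$, which holds for trees and for locally finite complexes with polynomial filling functions.

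### New results

A *gauge* is a function $u:[0,\infty)\to[0,\infty)$ with $u(0)=0$ such that $u(t)/t$ is nondecreasing and at least $1$. Gauges are superadditive and satisfy $Cu(t)\le u(Ct)$ for $C\ge1$. Every Dehn function is bounded by a gauge equivalent to its superadditive closure.

For a Brown action, fix

- a gauge $f$ with $\delta_{G_v}\preccurlyeq f$ for all vertices $v$;
- a nondecreasing $d:[0,\infty)\to[0,\infty)$ with $d(1)\ge1$ and $\operatorname{dist}_{G_e}^G(n)\le Cd(Cn)$ for all $n\ge1$ and all orbit representatives $e$ of edges.

For a nondecreasing function $\psi\ge0$ put

$$\psi^*(t)=\sum_{j\ge0,\ 2^j\le t}2^{-j}\psi(2^j).$$

If $\psi(t)/t^{1+\epsilon}$ is nondecreasing on $[1,\infty)$ for some $\epsilon>0$, then $\psi^*(t)\le C\psi(t)/t$. If $\psi$ is linear, $\psi^*$ is logarithmic. If $\psi$ is bounded, so is $\psi^*$.

**Theorem 1.** *Consider a Brown action satisfying (FI). Let $\delta_X\preccurlyeq A$, where $A(t)/t^2$ is nondecreasing and at least $1$.*

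*(a) We have $\delta_G(n)\preccurlyeq f\big(A(n)\,d^*(A(n)/n)\big)$.*

*(b) If $X$ is locally finite and $d$ is a gauge, then $\delta_G(n)\preccurlyeq A(n)\,(f\circ d)^*\big(\sqrt{A(n)}\big)$.*

The following table compares the bounds when $d(t)/t^{1+\epsilon}$ is nondecreasing. The last column takes $A=n^\alpha$, $f=n^\beta$ and $d=n^\gamma$, with $\alpha\ge2$, $\beta\ge1$ and $\gamma>1$.

| | bound | exponent |
|---|---|---|
| [LW] | $A\cdot f(d(A))$ | $\alpha(1+\beta\gamma)$ |
| Theorem 1(a) | $f(n\,d(A/n))$ | $\beta(1+\gamma(\alpha-1))$ |
| Theorem 1(b) | $\sqrt A\cdot f(d(\sqrt A))$ | $\alpha(1+\beta\gamma)/2$ |

So (a) removes the outer factor from (1) and also decreases the argument of $f$. Part (b) replaces $A$ by $\sqrt A$ throughout.

Both parts apply to every extension $1\to H\to G\to Q\to1$ of finitely presented groups, with $A$, $f$, $d$ bounding $\delta_Q$, $\delta_H$, $\operatorname{dist}_H^G$. For the Heisenberg group over $\mathbb Z^2$ we have $(\alpha,\beta,\gamma)=(2,1,2)$. Both parts give the true Dehn function $n^3$, whereas (1) gives $n^6$.

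For undistorted edge groups, (a) gives $f(A\log A)$. This beats (1) when $f$ is a power, but need not when $f$ grows very fast. When $\delta_X$ is linear, (1) cannot be improved in general (Proposition 9). We do not claim that Theorem 1 is optimal for all exponents.

Next we show that (FI) cannot be dropped.

**Theorem 2.** *There is a Brown action of a group $G$ on a CAT(−1) simplicial 2-complex $X$ such that:*

1. *$\delta_X(n)\le n$;*
2. *vertex stabilizers are right-angled Artin groups, so have at most quadratic Dehn function, and edge stabilizers are free;*
3. *all vertex and edge stabilizers are retracts of $G$, so are undistorted;*
4. *$G$ has unsolvable word problem, so $\delta_G$ has no recursive upper bound.*

*The same group has a Brown action on a 2-complex with linear Dehn function in which every simplex stabilizer is a right-angled Artin group (possibly trivial) and a retract.*

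Thus Zaremsky's question has a negative answer in general, if it asks for a bound in terms of $\delta_X$ and the Dehn functions and distortions of stabilizers.

The missing datum is how far a filling in $X$ travels, measured in $G$. Fix a finite generating set $S_0\not\ni1$ and a vertex $v_0$. We ignore the trivial case where $X$ is a point. For $s\in S_0$ choose an edge path $p_s$ of positive length from $v_0$ to $sv_0$. For the formal inverse letter, let $p_{s^{-1}}$ be the reverse of $s^{-1}p_s$. A word $w=s_1\cdots s_n$ representing $1$ determines a loop $c_w$ in $X$, the concatenation of the paths $s_1\cdots s_{i-1}p_{s_i}$.

Fix a finite subcomplex $K$ containing all the paths $p_{s^{\pm1}}$, with $GK=X$. The *height* of a simplex $\sigma$ is $\min\{|g|:\sigma\subset gK\}$. Gauges $(A,h)$ form an *area–height pair* if, for some $C$, every loop $c_w$ with $|w|=n\geq 1$ bounds a van Kampen diagram with at most $A(Cn)$ triangles, all of height at most $h(Cn)$. There are finitely many words of each length, so every gauge $A\succcurlyeq\delta_X$ belongs to such a pair.

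**Theorem 3.** *For every Brown action and every area–height pair $(A,h)$,*

$$\delta_G(n)\preccurlyeq f\big(A(n)\,d(h(n))\big).$$

*Conversely, $(u,u)$ is an area–height pair for every gauge $u\succcurlyeq\delta_G$. In particular, if $f$ and $d$ are polynomially bounded, then $\delta_G$ is polynomially bounded if and only if there is a polynomially bounded area–height pair.*

Finally we treat all dimensions. Chains are integral and carry the $\ell^1$-norm, and $\mathrm{FV}^{k+1}$ measures fillings of $k$-cycles.

**Theorem 4.** *Let $k\ge1$. Let $G$ act on a $k$-connected simplicial complex $X$, with stabilizers of $p$-simplices of type $\mathrm F_{k+1-p}$ for $p\le k$. For $0\le p<k$ let $f_p$ be a gauge with $\mathrm{FV}^{k+1-p}_{G_\sigma}\preccurlyeq f_p$ for all $p$-simplices $\sigma$; take the identity if there are none. Put $\Theta=f_0\circ\cdots\circ f_{k-1}$. Let $d$ bound, as above, the distortion of the stabilizers of $k$-simplices.*

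*(a) If $\dim X<k$, then $\mathrm{FV}_G^{k+1}\preccurlyeq\Theta$.*

*(b) Let $A,h$ be gauges such that every $k$-cycle in $X$ of norm at most $n$, supported at height at most $n$, bounds a chain of norm at most $A(Cn)$, supported at height at most $h(Cn)$. Then*

$$\mathrm{FV}_G^{k+1}(n)\preccurlyeq\Theta\big(A(n)\,d(h(n))\big).$$

*(c) Suppose $[G_\sigma:G_\tau]<\infty$ for every $k$-face $\sigma$ of a $(k+1)$-simplex $\tau$. Then (b) applies to any gauges with $\mathrm{FV}_X^{k+1}\preccurlyeq A$ and $\mathrm{FV}_X^{k+1}(n)\preccurlyeq n\,h(n)$.*

Theorem D of [LW] is the case $\dim X=1$ of (a). Compared with [SW], the bounds are explicit and need not be polynomial. They use only one function for each stabilizer, and distortion enters only for $k$-simplices. For $k\ge2$ they also bound the homotopical Dehn function, since $\delta_G^k\preccurlyeq\mathrm{FV}_G^{k+1}$ (see [LW, §1]).

**Conventions.** The letter $C$ denotes a constant independent of the loop or cycle being filled. It may increase from one occurrence to the next. We use van Kampen's lemma in its usual form: a singular filling of a loop can be replaced by a van Kampen diagram using a subcollection of its 2-cells. We name cells of a diagram by their images in $X$ when no confusion can arise.

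## 2. Lifting diagrams

For a simplex $\sigma$ define its *fibre*

$$\Phi(\sigma)=\{g\in G:\sigma\subset gK\}.$$

This is a nonempty finite union of cosets $G_\sigma g$, because $g^{-1}\sigma$ takes finitely many values on it. Also $\Phi(g\sigma)=g\Phi(\sigma)$, and $\Phi(\sigma)\subset\Phi(\tau)$ when $\tau\subset\sigma$.

For each orbit representative $\sigma$ of a vertex or edge, write $\Phi(\sigma)=\bigsqcup_iG_\sigma g_i$. Enlarge $S_0$ by the elements $g_1^{-1}g_i$ and by finitely many generators of $g_1^{-1}G_\sigma g_1$. Let $\Gamma$ be the resulting Cayley graph and $\rho$ its metric. For every vertex or edge $\sigma$, the subgraph $\Gamma(\sigma)$ induced on $\Phi(\sigma)$ is now connected.

Areas in $\Gamma$ refer to a fixed finite presentation. To bound $\delta_G$ it suffices to fill words in $S_0$. We use three facts.

- **(F1)** For an edge $e$, any $x,y\in\Phi(e)$ are joined in $\Gamma(e)$ by a path of length at most $Cd(C\rho(x,y))$.
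- **(F2)** For a vertex $v$, a loop of length $\ell$ in $\Gamma(v)$ has area at most $f(C\ell)$.
- **(F3)** There is $\lambda\ge1$ such that, if $\tau\subset\sigma$ and $[G_\tau:G_\sigma]<\infty$, every point of $\Phi(\tau)$ is within $\lambda$ of $\Phi(\sigma)$.

By equivariance it suffices to check these on finitely many representatives. The map $\gamma g_i\mapsto\gamma$ is a quasi-isometry $\Gamma(\sigma)\to G_\sigma$ that moves points a bounded $\rho$-distance. This gives (F1). It also converts a loop of length $\ell$ in $\Gamma(v)$, at a cost of area $C\ell$, into a null word of length at most $C\ell$ in generators of $G_v$. The relators of $G_v$ have bounded area in $G$, so (F2) follows. For (F3), the function $\rho(\cdot,\Phi(\sigma))$ is $G_\sigma$-invariant, and $G_\sigma$ has finitely many orbits on $\Phi(\tau)$.

Let $w=s_1\cdots s_n$ represent $1$, and write $c_w=e_1\cdots e_N$, so that $n\le N\le Cn$. If $e_j$ comes from the letter $s_i$, put $\xi_j=s_1\cdots s_{i-1}$. Then $\xi_j\in\Phi(e_j)$ and $\xi_1=1$. The cyclic sequence $(\xi_j)$ traces the loop $w$ in $\Gamma$, with pauses.

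Let $D$ be a van Kampen diagram for $c_w$. Each edge of $D$ has two *sides*. A side is either a triangle of $D$ or one of the $N$ positions on the boundary circuit. In particular $D$ has $(3\operatorname{Area}D+N)/2$ edges. Call the triangles and the boundary positions *nodes*.

A *labelling* assigns a point $x_t\in\Phi(t)$ to each triangle $t$, and assigns $\xi_j$ to the $j$-th boundary node. If an edge $\varepsilon$ has sides $a,b$, then $x_a,x_b\in\Phi(\varepsilon)$. Put $J(\varepsilon)=\rho(x_a,x_b)$.

**Lemma 5.** *For every labelling,*

$$\operatorname{Area}(w)\le f\Big(CN+C\sum_\varepsilon d(CJ(\varepsilon))\Big).$$

*Proof.* Thicken $D$ to a closed disc $B$ in the plane. Place the boundary nodes in order on $\partial B$, and place each other node inside its triangle. For every edge of $D$, draw a dual arc across it joining its two sides. These arcs cut $B$ into discs $B_v$, one for each vertex $v$ of $D$. The boundary of $B_v$ consists of the arcs dual to edges at $v$, together with one arc of $\partial B$ for each visit of the boundary circuit to $v$. (For trees, compare [LW, §3.2].)

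Map each node to its label, and map $\partial B$ to the loop $w$. Map the arc dual to $\varepsilon$ to a shortest path in $\Gamma(\varepsilon)$.

Then $\partial B_v$ maps into $\Gamma(v)$. Indeed, $\Gamma(\varepsilon)\subset\Gamma(v)$ when $v\in\varepsilon$, and if $e_j,e_{j+1}$ meet at $v$, then $\xi_j,\xi_{j+1}$ are equal or adjacent points of $\Phi(v)$.

By (F1), these loops have total length at most $N+2C\sum d(CJ(\varepsilon))$. Fill each by (F2) and use the superadditivity of $f$. ∎

**Proof of Theorem 3.** Take a diagram given by the area–height pair, and label each triangle by a shortest element of its fibre. There are at most $A(Cn)$ edges, and each has $J(\varepsilon)\le h(Cn)$. Lemma 5 gives the bound.

For the converse, use a finite presentation on $S_0$. By van Kampen's lemma, $w$ is freely equal to a product of at most $\delta_G(n)$ conjugates of relators and their inverses, with conjugators of length at most $n+C\delta_G(n)$. Fix a diagram in $X$ for the loop of each relator. Then $c_w$ has a singular filling made of at most $u(Cn)$ translates of these diagrams, by elements of length at most $u(Cn)$. Both the number and the heights of its triangles are at most $u(Cn)$. ∎

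## 3. Three lemmas

To prove Theorem 1 we choose labellings for which most $J(\varepsilon)$ are small.

The first lemma bounds the depth of a minimal filling. Such layer-counting arguments go back to Papasoglu [Pa] and Gersten–Riley [GR].

**Lemma 6.** *Let $r$ be a gauge, let $A(t)=t\,r(t)$, and let $c,N>0$. Suppose that $A(N)\ge V_0\ge V_1\ge\cdots\ge0$ and that $V_j\le A(c(V_j-V_{j+1}))$ for all $j$. Then at most $4c\,r(N)$ of the $V_j$ are nonzero.*

*Proof.* For $i\ge0$ let $I_i=\{j:A(2^{-i-1}N)<V_j\le A(2^{-i}N)\}$. These sets cover all $j$ with $V_j>0$. For $j\in I_i$, the drop $V_j-V_{j+1}$ exceeds $2^{-i-1}N/c$. The sum of these drops is at most $A(2^{-i}N)\le4^{-i}Nr(N)$. Hence $|I_i|\le2^{1-i}c\,r(N)$. Now sum over $i$. ∎

We use the following theorem of Klein, Plotkin and Rao.

**Planar decomposition theorem [KPR].** *There is an absolute constant $\kappa\ge1$ with the following property. For every planar graph $\Lambda$ with $M$ edges and every $s\ge1$, the vertices can be partitioned into sets of diameter at most $s$ in the metric of $\Lambda$, so that at most $\kappa M/s$ edges join different sets.*

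Multiple edges are allowed, as one sees by subdividing. We say that the edges joining different sets are *cut*.

A *$\lambda$-system* on a graph $\Lambda$ assigns to each vertex $a$ a nonempty set $\Phi_a\subset G$, so that for adjacent $a,b$ every point of $\Phi_a$ is within $\lambda$ of $\Phi_b$. It follows that, for all $a,b$, every point of $\Phi_a$ is within $\lambda\operatorname{dist}_\Lambda(a,b)$ of $\Phi_b$. A *selection* is a choice of one point from each $\Phi_a$.

The next proof uses partitions at all scales, a technique familiar from Lipschitz extension problems [LN].

**Lemma 7.** *Consider a $\lambda$-system on a finite loopless planar graph $\Lambda$ with at most $M$ edges. Let $m=2^q$ with $q\ge0$ an integer. Suppose a selection $y$ satisfies $\rho(y_a,y_b)\le Lm$ whenever $\operatorname{dist}_\Lambda(a,b)\le3m$. Then there is a selection $x$ with $\rho(x_a,y_a)\le Cm$ for all $a$, and*

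$$\sum_{\text{edges }ab}\psi(\rho(x_a,x_b))\le CM\,\psi^*(Cm)$$

*for every nondecreasing $\psi\ge0$. Here $C$ depends only on $\lambda$ and $L$.*

*Proof.* Let $\mathcal Q_0$ be the partition into singletons. For $1\le j\le q$ let $\mathcal Q_j$ be given by [KPR] with $s=2^j$. Let $\mathcal P_j$ be the common refinement of $\mathcal Q_j,\dots,\mathcal Q_q$. These partitions are nested. The parts of $\mathcal P_j$ have diameter at most $2^j$, and $\mathcal P_j$ cuts at most $2\kappa M2^{-j}$ edges.

Choose a centre in every part of every $\mathcal P_j$. Working downwards in $j$, assign to each part $P\in\mathcal P_j$ a point $x_j(P)\in\Phi_z$, where $z$ is its centre. For $j=q$ take $y_z$. For $j<q$, let $P'\in\mathcal P_{j+1}$ contain $P$, and take a point within $\lambda2^{j+1}$ of $x_{j+1}(P')$. This is possible because both centres lie in $P'$.

Put $x_a=x_0(\{a\})$. Summing a geometric series gives

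$$\rho(x_a,x_j(P))\le2\lambda2^j\qquad(a\in P\in\mathcal P_j).$$

In particular $\rho(x_a,y_a)\le(2\lambda+L)m$.

Define the *rank* of an edge $ab$ to be the least $j$ such that $\mathcal P_j$ does not cut it, or $q+1$ if there is no such $j$. An edge of rank $j$ is cut by $\mathcal P_{j-1}$, so there are at most $4\kappa M2^{-j}$ such edges.

If $j\le q$, then $\rho(x_a,x_b)\le4\lambda2^j$. If $j=q+1$, the centres of the parts of $\mathcal P_q$ containing $a$ and $b$ are at distance at most $3m$, so $\rho(x_a,x_b)\le(4\lambda+L)m$. Choose an integer $c$ with $2^c\ge4\lambda+L$. The sum in the statement is then at most

$$4\kappa M\sum_{j=1}^{q+1}2^{-j}\psi(2^{j+c})\le4\kappa2^cM\,\psi^*(2^{c+1}m).\qquad∎$$

The last lemma supplies the initial selection at the square-root scale. It slices a diagram along sparse distance levels, as in [LT].

**Lemma 8.** *Let $m$ be a positive integer and let $D$ be a van Kampen diagram over $X$ with at most $m^2$ vertices. Consider a $\lambda$-system on $D^{(1)}$, a vertex $o$, and a point $\xi\in\Phi_o$. There is a selection $y$ with $\rho(y_o,\xi)\le2\lambda m$, and with $\rho(y_a,y_b)\le16\lambda m$ whenever $\operatorname{dist}(a,b)\le3m$.*

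*Proof.* The *level* of a vertex is its distance from $o$. Choose $t_0\in\{1,\dots,m\}$ so that at most $m$ vertices have level congruent to $t_0$ modulo $m$. Put $t_i=t_0+im$.

A *piece of generation $i\ge0$* is a component $U$ of the subgraph induced on the vertices of level at least $t_i$. Its *base* is the set of its vertices of level $t_i$. We also regard $D^{(1)}$ as a piece of generation $-1$, with base $\{o\}$. The pieces form a rooted tree under inclusion.

We claim that every base spans a connected subgraph. Suppose instead that the base of a piece $U$ of generation $i\ge0$ splits into nonempty sets $B_1,B_2$ with no edge between them. Mark the edges from $B_1$ to level $t_i-1$.

A triangle with a marked edge has all its vertices at levels $t_i-1$ and $t_i$, and those at level $t_i$ lie in $B_1$. It therefore has exactly two marked edges. Since $D$ is simply connected, every loop traverses marked edges an even number of times. But we can follow a geodesic from $o$ to $B_1$, then a path in $U$ to $B_2$, then a geodesic back to $o$. This loop traverses exactly one marked edge. The contradiction proves the claim.

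Consequently every base has diameter less than $m$. Choose a vertex $b_U$ in the base of each piece $U$, and let $U(a)$ be the smallest piece containing the vertex $a$. By following geodesics towards $o$, we see that $\operatorname{dist}(a,b_{U(a)})\le2m$, and that $\operatorname{dist}(b_U,b_{U'})\le2m$ when $U'$ is the parent of $U$.

Starting with $\xi$ at the root, choose $z_U\in\Phi_{b_U}$ within $2\lambda m$ of $z_{U'}$. Then choose $y_a\in\Phi_a$ within $2\lambda m$ of $z_{U(a)}$.

Suppose $\operatorname{dist}(a,b)\le3m$, and let $c$ be a vertex of least level on a geodesic from $a$ to $b$. That geodesic lies in $U(c)$. So $U(a)$ and $U(b)$ descend from $U(c)$ by at most three generations. Thus $y_a$ and $y_b$ are both within $8\lambda m$ of $z_{U(c)}$. ∎

## 4. Proof of Theorem 1

Replacing $A(t)$ by $A(Ct)$, we may assume that $\delta_X(\ell)\le A(\ell)$ for all $\ell\ge1$, and we set $A(0)=0$. Both $r(t)=A(t)/t$ and $\sqrt{A(t)}$ are gauges, and $A$ is superadditive. Keep the notation of §2, and let $D$ be a diagram of minimal area for $c_w$. It has at most $2A(N)$ edges.

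### Part (a)

Call two nodes adjacent if they are the sides of an edge. The *depth* of a node is its distance from the set of boundary nodes. Let $U_j$ be the set of triangles of depth greater than $j$, and put $V_j=|U_j|$.

Let $Z_j$ be the set of edges with exactly one side in $U_j$. That side has depth exactly $j+1$, so

$$|Z_j|\le3(V_j-V_{j+1}).$$

The set $Z_j$ is the mod 2 boundary of $U_j$, so it is a union of edge-disjoint simple cycles. Each cycle bounds a subdisc of $D$. By minimality of $D$, the subdisc of a cycle of length $\ell$ has area at most $A(\ell)$. Since $H_2(D;\mathbb Z/2)=0$, the mod 2 sum of these subdiscs is $U_j$, so they cover $U_j$. Superadditivity gives

$$V_j\le A(|Z_j|)\le A(3(V_j-V_{j+1})).$$

By Lemma 6, every triangle has depth at most $12r(N)$.

Let $\Lambda$ be the planar graph whose vertices are the triangles of $D$, with one edge for each edge of $D$ whose sides are both triangles. By (FI) and (F3), the fibres $\Phi(t)$ form a $\lambda$-system on $\Lambda$.

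Start from a boundary label $\xi_j$ and apply (F3) along a shortest sequence of adjacent nodes. This gives, for each triangle $t$, a point $y_t\in\Phi(t)$ with $|y_t|\le N+12\lambda r(N)$.

Choose a power of two $m$ with $r(N)\le m<2r(N)$. Any two of the $y_t$ are within $26\lambda m$ of each other. Apply Lemma 7 with $\psi(s)=d(Cs)$, noting that $\psi^*(t)\le2C\,d^*(2Ct)$. We obtain a labelling with all $|x_t|\le Cm$, for which the edges between two triangles contribute at most

$$CA(N)\,d^*(Cm)$$

to the sum in Lemma 5.

At most $N$ edges remain, and each has $J(\varepsilon)\le Cm$. For every nondecreasing $\psi\ge0$ and $t\ge1$,

$$\psi(t)\le2t\,\psi^*(2t),\tag{2}$$

because $[t,2t)$ contains a power of two. So the remaining edges contribute at most $N\,d(Cm)\le CA(N)\,d^*(Cm)$. Lemma 5 now gives

$$\operatorname{Area}(w)\le f\big(CA(N)\,d^*(Cr(N))\big)\le f\big(A(Cn)\,d^*(r(Cn))\big).$$

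This proves (a).

### Part (b)

Since $X$ is locally finite, $G_\sigma$ has finite index in $G_v$ whenever $v\in\sigma$. Hence (F1) holds for vertices as well as edges. By (F3), the fibres $\Phi(v)$ form a $\lambda$-system on $D^{(1)}$.

Choose a power of two $m$ with $2\sqrt{A(N)}\le m<4\sqrt{A(N)}$. Then $m\ge N$, and $D$ has at most $m^2$ vertices and at most $m^2$ edges. Apply Lemma 8 with $o$ the initial vertex of the boundary circuit and $\xi=1$, and then apply Lemma 7.

We obtain points $x_v\in\Phi(v)$ with $\rho(x_u,x_v)\le Cm$ for every edge $uv$. Boundary vertices are within distance $N$ of $o$, so they satisfy $|x_v|\le Cm$. For each triangle $t$, choose $x_t\in\Phi(t)$ within $\lambda$ of the point at one of its vertices.

Use this labelling in the construction of Lemma 5. Divide each region $B_v$ into *sectors* by joining $v$ to the nodes on its boundary. Map $v$ to $x_v$, and map the new arcs to shortest paths in $\Gamma(v)$. Each sector has three corners $v,a,b$, and its boundary maps into $\Gamma(v)$.

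Put $\psi=f\circ d$. If $\{x_v,x_a,x_b\}$ has diameter at most $\Delta$, where $\Delta\ge1$, then (F1) and (F2) fill the sector with area at most $\psi(C\Delta)$. Here we use that $d$ is a gauge.

At most $3N$ sectors have a boundary node as a corner. For these, $v$ is a boundary vertex and $\Delta\le Cm$. By (2), their total area is at most $Cm^2\psi^*(Cm)$.

In any other sector, $a$ and $b$ are triangles containing $v$. Choose an edge $uu'$ of $a$ or $b$ that maximizes $\rho(x_u,x_{u'})$, and charge the sector to this edge. We may take $\Delta=2\lambda+2\rho(x_u,x_{u'})$. A triangle is a corner of six sectors, so each edge is charged at most twelve times. Lemma 7, applied to the function $s\mapsto\psi(C(1+s))$, bounds the total area of these sectors by $Cm^2\psi^*(Cm)$.

Therefore $\operatorname{Area}(w)\le Cm^2\psi^*(Cm)\le A(Cn)\,\psi^*\big(\sqrt{A(Cn)}\big)$. ∎

### The linear case

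Theorem 1 concerns bounds $A$ that are at least quadratic. The following shows that, for trees, the outer factor in (1) is needed.

**Proposition 9.** *Let $H$ be finitely presented with $\delta_H\succcurlyeq n^2$. There is an HNN extension $G$, with undistorted finitely generated edge group and with vertex group of Dehn function equivalent to $\delta_H$, such that $\delta_G(n)\succcurlyeq n\,\delta_H(n)$.*

*Proof.* Write $H=\langle\mathcal X\mid R\rangle$, and let $F$ be free on $\mathcal X$. Using barred letters for the generators of $H$, put

$$G=\langle x,\bar x,t\mid\bar R,\ [x,\bar y],\ txt^{-1}=x\bar x\quad(x,y\in\mathcal X)\rangle.$$

This is an HNN extension of $F\times H$ whose edge group $F$ is a retract of $G$. If $w\in F$ is trivial in $H$, then $t^nwt^{-n}w^{-1}=1$ in $G$. Express this word as a product of conjugates of relators and their inverses.

In the free group on the generators of $G$, the kernel of the $t$-exponent is free on $x_j=t^jxt^{-j}$ and $\bar x_j=t^j\bar xt^{-j}$. Each factor of our product is conjugate within this kernel to $t^jr^{\pm1}t^{-j}$, for a relator $r$ and a *level* $j$.

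For $0\le i<n$, map the kernel to $F$ by sending $x_j\mapsto x$ for $j>i$, sending $\bar x_i\mapsto x$, and killing all other generators. This kills every factor except those from $\bar R$ at level $i$, and it sends our word to $w$. So each of these $n$ levels has at least $\operatorname{Area}_H(w)$ factors. Hence $\delta_G(4n)\ge n\,\delta_H(n)$. ∎

## 5. Proof of Theorem 2

By Mihailova's theorem [Mi], the product $H=F_2\times F_2$ of two free groups has a finitely generated subgroup $P$ with undecidable membership problem. Choose a finitely generated free group $F$ and a homomorphism $\varphi:F\to H$ with image $P$. Let $W=\ker\varphi$.

Let $H'$ be a second copy of $H$, with isomorphism $u\mapsto u'$. The group

$$V=F\times(H*H')$$

is a right-angled Artin group. Define two embeddings of $F$ in $V$ by

$$\iota(x)=(x,\varphi(x)),\qquad\iota'(x)=(x,\varphi(x)').$$

They agree on $W$. Take three copies $V_i$, indexed modulo $3$, and put

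$$G=\langle V_1,V_2,V_3\mid\iota_i'(x)=\iota_{i+1}(x)\ \ (x\in F,\ i\in\mathbb Z/3)\rangle.$$

It suffices to impose these relations on a basis of $F$, so $G$ is finitely presented. It is the colimit of a triangle of groups with vertex groups $V_i$, edge groups $F$ and face group $W$.

**The complex.** Consider the coset graph with vertex set $V/\iota(F)\sqcup V/\iota'(F)$ and edge set $V/\iota(W)$. A cycle in it would give a relation

$$\iota(x_1)\iota'(x_2)\cdots\iota(x_{2l-1})\iota'(x_{2l})\in\iota(W)$$

with $l\ge1$ and all $x_j\notin W$. The second coordinate of this product is a nonempty reduced word in $H*H'$, whereas elements of $\iota(W)$ have trivial second coordinate. So the coset graph is a forest.

We apply the Gersten–Stallings theorem ([St]; see also [BH, II.12.28]). It says the following about a triangle of groups whose three coset graphs have girth at least six. The groups embed in the colimit. The colimit acts on a simply connected triangle complex $X$, with one triangle $\sigma$ as strict fundamental domain and with the given groups as stabilizers. The vertex links are the coset graphs.

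Write $v_i$ for the vertex of $\sigma$ with stabilizer $V_i$, and $e_i$ for the edge from $v_{i-1}$ to $v_i$. The stabilizer of $e_i$ is $\iota_i(F)=\iota'_{i-1}(F)$. Give each triangle the metric of a fixed equilateral hyperbolic triangle. The links are forests, so $X$ is CAT(−1) by the link condition [BH, Chapter II.5].

A minimal van Kampen diagram over $X$ has no interior vertex. Indeed, the link of such a vertex would map to a closed path in a forest. This path would backtrack, giving a cancellable pair of triangles.

So a minimal diagram with boundary length $\ell\ge2$ has $\nu\le\ell$ vertices. By Euler's formula its area is

$$2\nu-\ell-2\le\ell-2.\tag{3}$$

This proves statement 1. Taking $\ell=2$ shows that $X$ has no double edges. Its links have no double edges either, so $X$ is simplicial. Taking $\ell=3$ shows that every loop of length three bounds a triangle. Statement 2 holds by construction.

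**Retractions.** Define $G\to V_1$ to be the identity on $V_1$ and on the $F$-factors of $V_2$ and $V_3$. On $V_2$, send $u\mapsto u'$ for $u\in H$ and kill $H'$. On $V_3$, kill $H$ and send $u'\mapsto u$.

For $i=1,2,3$, both sides of the $i$-th relation map to $(x,\varphi(x)')$, $(x,1)$ and $(x,\varphi(x))$ respectively. So $V_1$ is a retract of $G$, and by symmetry so is every $V_i$. Finally, $(x,z)\mapsto\iota(x)$ retracts $V$ onto $\iota(F)$. This proves statement 3.

**The word problem.** For $u\in H$ let $g_i=(1,u^{-1}u')\in V_i$. We claim that

$$g_1g_2g_3=1\text{ in }G\iff u\in P.$$

If $u=\varphi(x)$, then $g_i=\iota_i(x)^{-1}\iota'_i(x)=\iota_i(x)^{-1}\iota_{i+1}(x)$, and the product telescopes to $1$.

Conversely, suppose $g_1g_2g_3=1$. Since $g_i$ fixes $v_i$, the edges $e_1$, $g_1e_2$, $g_1g_2e_3$ form a loop through the vertices $v_3$, $v_1$, $g_1v_2$. By (3), this loop bounds a triangle $g\sigma$. The action preserves the types of edges, so $ge_1=e_1$ and $ge_2=g_1e_2$.

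Thus $g\in\iota_1(F)$ and $g^{-1}g_1\in\iota'_1(F)$. It follows that $(1,u^{-1}u')=\iota(x)\iota'(y)$ in $V$ for some $x,y\in F$. Killing the factors $F$ and $H'$ gives $u^{-1}=\varphi(x)$. Hence $u\in P$, which proves the claim and statement 4.

**The second action.** Start with $X^{(1)}$. For each $g\in G$, add a new vertex and cone it to the boundary of $g\sigma$. The result is a simply connected cocompact $G$-simplicial complex, and all new simplices have trivial stabilizer.

A loop of length $\ell$ can be pushed into $X^{(1)}$ across at most $\ell$ triangles without becoming longer. By (3), it can then be filled with at most $3\ell$ triangles. So this complex has linear Dehn function. ∎

## 6. Proof of Theorem 4

We make the double-complex argument behind Brown's theorem quantitative. Replace $X$ by its $(k+1)$-skeleton and orient its simplices $G$-invariantly. By [Br1], $G$ is of type $\mathrm F_{k+1}$. Define the fibres $\Phi(\sigma)$ as in §2. Fact (F3) holds with the same proof.

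### A resolution

We use a standard fact. If $L$ is a group of type $\mathrm F_m$, then any nonempty free cocompact $L$-CW complex can be made $(m-1)$-connected by attaching finitely many free orbits of cells of dimensions $1,\dots,m$. In dimensions one and two this follows from finite generation and finite presentability. In higher dimensions it follows from the Hurewicz theorem and [Br2, VIII.4.3].

We build a free cocompact $G$-CW complex $Y$ whose cells are labelled, equivariantly, by finite subcomplexes of $X$. Let $Y_\sigma$ denote the union of the cells whose label contains $\sigma$. Start with the vertex set $G$, where $g$ has label $gK$.

For $p=k,k-1,\dots,0$ in turn, consider each orbit representative $\sigma$ of $p$-simplices. The current $Y_\sigma$ is a free cocompact $G_\sigma$-complex, since labels are finite and $Y$ has finitely many orbits of cells. Make it $(k-p)$-connected using the standard fact. Label the new cells by the closed simplex $\sigma$, and extend $G$-equivariantly. This does not change $Y_\tau$ for any simplex $\tau$ of dimension at least $p$ outside the orbit of $\sigma$.

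At the end, each $Y_\sigma$ is a $(k-\dim\sigma)$-connected free cocompact $G_\sigma$-complex with vertex set $\Phi(\sigma)$. Moreover $Y_\sigma\subset Y_\tau$ when $\tau\subset\sigma$.

Let $T\subset C_*(X)\otimes C_*(Y)$ be the subcomplex spanned by the elements $\sigma\otimes y$ with $y$ a cell of $Y_\sigma$. It consists of finitely generated based free $\mathbb ZG$-modules. Equivariant homomorphisms between such modules are bounded for the $\ell^1$-norm.

Define a chain map $\pi:T\to C_*(X)$ by $\pi(\sigma\otimes y)=\sigma$ if $y$ is a vertex, and $\pi(\sigma\otimes y)=0$ otherwise. The following procedure fills any reduced $i$-cycle $z$ of $T$, for $i\le k$.

*Initial step.* Choose $b=\sum b_\tau\tau$ with $\partial b=\pi(z)$. Lift it to $\hat b=\sum b_\tau\,\tau\otimes g_\tau$, where $g_\tau$ is a shortest element of $\Phi(\tau)$. Replace $z$ by $z-\partial\hat b$. Now $\pi(z)=0$.

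*Step $p$, for $p=i,i-1,\dots,0$.* At this point $z$ involves only simplices of dimension at most $p$. Write its part over $p$-simplices as $\sum\sigma\otimes\zeta_\sigma$. Each $\zeta_\sigma$ is a reduced $(i-p)$-cycle in $Y_\sigma$. This follows from $\pi(z)=0$ if $p=i$, and from $\partial z=0$ if $p<i$. Choose $\eta_\sigma$ in $Y_\sigma$ with $\partial\eta_\sigma=\zeta_\sigma$, and subtract $(-1)^p\partial\sum\sigma\otimes\eta_\sigma$ from $z$. This removes all terms over $p$-simplices.

After step $0$ the cycle is zero. Hence $T\to\mathbb Z$ is exact through degree $k$.

It therefore suffices to bound fillings in $T$. Indeed, let $T'$ be the chain complex of a $k$-connected free cocompact $G$-complex. There are equivariant chain maps $u:T'\to T$ and $u':T\to T'$ through degree $k+1$, and an equivariant homotopy $s$ with $1-u'u=\partial s+s\partial$ through degree $k$. If $z$ is a $k$-cycle of $T'$ and $\partial b=uz$, then $u'b+sz$ fills $z$. All these maps are bounded.

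### Parts (a) and (b)

Take $i=k$. Suppose the cycle has norm at most $M$ before step $p$, where $p<k$. We can choose $\|\eta_\sigma\|\le f_p(C\|\zeta_\sigma\|)$, so $\sum\|\eta_\sigma\|\le f_p(CM)$. After increasing $C$, the next cycle also has norm at most $f_p(CM)$.

Constants can be moved inside gauges. So steps $k-1,\dots,0$ fill a cycle of norm at most $M$ with total norm at most

$$\Theta(CM).\tag{4}$$

If $\dim X<k$, the initial step and step $k$ are not needed. This proves (a).

For (b), call two basis elements of $T_k$ neighbours if their boundaries involve a common basis element. A $k$-cycle splits into cycles with connected support, and their norms add up to its norm. The proposed bound is superadditive, so we may assume that $z$ has connected support. Let $n=\|z\|$.

Assign to each basis element a position in $G$, equivariantly, so that $\sigma\otimes g$ has position $g$ when $g$ is a vertex of $Y$. Neighbours have positions a bounded distance apart. After translating $z$, all its positions have length at most $Cn$.

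Then $\pi(z)$ has norm at most $n$ and is supported at height at most $Cn$. By hypothesis we can choose $\|\hat b\|\le A(Cn)$, with all $|g_\tau|\le h(Cn)$.

In step $k$, the $\zeta_\sigma$ are reduced $0$-cycles of total norm at most $A(Cn)$, supported on elements of length at most $h(Cn)$. Pair the positive and negative terms of each $\zeta_\sigma$. As in (F1), each pair is joined in $Y_\sigma$ by a path of length at most $Cd(h(Cn))$.

So the chains used so far, and the remaining cycle, have norm at most $A(Cn)\,d(h(Cn))$. Now (4) proves (b).

### Part (c)

Rescale $h$ so that $\mathrm{FV}_X^{k+1}(\ell)\le A_0(\ell)$ for all $\ell$, where $A_0(t)=t\,h(t)$. Let $c$ be a $k$-cycle of norm at most $n$, supported at height at most $n$. Let $b$ be a filling of least norm, so that $\|b\|\le A(Cn)$ and $\|b\|\le A_0(n)$.

Define the *depth* of $\tau\in\operatorname{supp}b$ as the least length of a sequence $\tau_1,\dots,\tau_j=\tau$ in $\operatorname{supp}b$ such that $\tau_1$ has a face in $\operatorname{supp}c$ and consecutive terms share a $k$-face. The depth is infinite if there is no such sequence. Let $b_j$ be the part of $b$ of depth greater than $j$, and put $V_j=\|b_j\|$.

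The chain $b_j$ is a least filling of its boundary, since otherwise $b$ could be improved. Thus $V_j\le A_0(\|\partial b_j\|)$.

Suppose a $k$-simplex $\sigma$ occurs in $\partial b_j=c-\partial(b-b_j)$. Then $\sigma$ lies in $\operatorname{supp}c$ or is a face of a simplex of depth at most $j$. So every simplex of $b_j$ containing $\sigma$ has depth exactly $j+1$. It follows that

$$\|\partial b_j\|\le(k+2)(V_j-V_{j+1}).$$

By Lemma 6, all depths are at most $4(k+2)h(n)$. By (F3), a simplex of depth $j$ has height at most $n+\lambda j$. Hence $b$ is supported at height at most $h(Cn)$, as required. ∎
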